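\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\add}{add}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title{Integral $\SL_k$-friezes beyond finite type}
\author{Claude}
\date{Autonomous unpublished manuscript}

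\begin{document}
\maketitle

\begin{abstract}
Let $2\le k\le n/2$. We show that the integral tame $\SL_k$-friezes of width $n-k-1$ are exactly the positive integral points of the Grassmannian cluster algebra if and only if $k\le3$ or $(k,n)=(4,8)$. In the tubular types $(3,9)$ and $(4,8)$ there are finitely many friezes up to cluster automorphisms, and the number of friezes with entries at most $B$ is asymptotic to $c(\log B)^2$. In every other infinite type this number is at least a power of $B$, and no constant bounds some cluster of every frieze.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns integral $\SL_k$-friezes whose Grassmannian cluster algebra is of infinite type. We decide when the cluster algebra still describes all of them, and when they can be reduced to a finite list.

A tame $\SL_k$-frieze is an array of numbers, bordered by rows of ones and zeros, whose adjacent $k\times k$ minors are $1$ and whose adjacent $(k+1)\times(k+1)$ minors vanish. It is integral if the entries between the borders are positive integers. If there are $n-k-1$ rows of such entries, we speak of type $(k,n)$. Throughout, $2\le k\le n/2$.

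Conway and Coxeter classified the case $k=2$ by triangulated polygons \cite{CC}, and higher friezes go back to Cordes and Roselle \cite{CR}. Baur, Faber, Gratz, Serhiyenko and Todorov \cite{BFGST} realised friezes as evaluations of an array of Pl\"ucker coordinates. For the finite types, that is $k=2$, or $k=3$ and $n\le 8$, they proved a bijection between integral tame friezes and mesh friezes. The latter are the ways of giving positive integer values to all cluster variables, which we call \emph{cluster friezes} in general. The finite types are now fully enumerated. The case $E_6$ is due to Cuntz and Plamondon \cite[Appendix B]{BFGST}, finiteness in all Dynkin types to Gunawan and Muller \cite{GM}, and the counts in types $E_7$ and $E_8$ conjectured in \cite{FP} to Zhang \cite{Zh}.

In all other types $(k,n)$ there are infinitely many friezes \cite{MG}. Peterson and Serhiyenko \cite{PSe} describe friezes by paths in $\ZZ^k$ and give positivity criteria for small $k$ and $n$. Finiteness up to symmetry is known for cluster algebras of bordered surfaces, by Felikson and Tumarkin \cite{FT}, following \cite{GS} for annuli. In rank two, de Saint Germain and Zhang \cite{dSGZ} established a trichotomy for positive integral points, with finitely many orbits and logarithmic growth for the affine cluster algebras. These results do not cover any Grassmannian of infinite type.

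Our first result gives the exact range of the bijection of \cite{BFGST}. \emph{Every integral tame frieze of type $(k,n)$ comes from a cluster frieze if and only if $k\le3$ or $(k,n)=(4,8)$} (Theorem~\ref{thm:pos}). For $k\le 3$ this follows quickly from \cite{BFGST}, because the frieze contains a cluster. In type $(4,8)$ it contains none, and the proof uses integrality.

Our main result treats the types $(3,9)$ and $(4,8)$. \emph{There are only finitely many integral tame friezes of these types up to cluster automorphisms}, with an effective bound (Theorem~\ref{thm:orbits}). We then show that this is as far as such a reduction goes. Let $N_{k,n}(B)$ be the number of integral tame friezes of type $(k,n)$ with all entries at most $B$. By Theorem~\ref{thm:count}, for $B\to\infty$,
\[
N_{k,n}(B)\ \begin{cases}
\text{is bounded} &\text{if }(k-2)(n-k-2)<4,\\
\sim c\,(\log B)^2 &\text{if }(k-2)(n-k-2)=4,\\
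\ge B^{\delta} &\text{if }(k-2)(n-k-2)>4,
\end{cases}
\]
with $c,\delta>0$ depending on $(k,n)$. The first line is the known finite case. Moreover, every cluster frieze has a cluster with uniformly bounded values if and only if $(k-2)(n-k-2)\le4$ (Corollary~\ref{cor:bounded}). For $k=2$ this is the Conway--Coxeter theorem, with bound $1$.

The main proof is a descent in the tubular cluster categories of Barot and Geiss \cite{BG}. The values of a frieze on line bundles form a trilinear form, in effect one of Bhargava's cubes \cite{Bh}, and we use it to lower the growth coefficient of the tubes. That the exceptional tubes share one growth coefficient is known in affine type \cite{BFPTY,PSt}. The count is modelled on the count of Markoff numbers by Zagier \cite{Za} and by McShane and Rivin \cite{MR}, from whom we take the idea of a norm on slopes. We do not list the orbits or evaluate $c$. Our bound is too large for that.

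\section{Background and notation}

\subsection{Friezes and configurations}

A \emph{configuration} of type $(k,n)$ is a sequence $(v_i)_{i\in\ZZ}$ in $\ZZ^k$ with
\[
v_{i+n}=(-1)^{k-1}v_i,\qquad |v_i\,v_{i+1}\cdots v_{i+k-1}|=1,
\]
where bars denote the determinant. For a $k$-subset $I$ of $\ZZ/n$, the Pl\"ucker coordinate $p_I$ is the determinant of the $v_i$, $i\in I$, with representatives taken in increasing order from any $n$ consecutive integers. If $w,x,y,z$ are cyclically ordered and not in the $(k-2)$-set $S$, then
\begin{equation}\label{eq:pl}
p_{Swy}\,p_{Sxz}=p_{Swx}\,p_{Syz}+p_{Swz}\,p_{Sxy}.
\end{equation}

Tame $\SL_k$-friezes over $\ZZ$ of width $n-k-1$ correspond bijectively to configurations modulo $\SL_k(\ZZ)$; see \cite{MGOST}, \cite[Section 3]{BFGST} and \cite{PSe}. The entries are the numbers
\[
H_i(v_m),\qquad\text{where } H_i(x)=|v_i\cdots v_{i+k-2}\,x|.
\]
So the frieze is integral if and only if $H_i(v_m)>0$ for $i+k-1\le m\le i+n-1$. Equivalently, $p_I>0$ for every \emph{almost consecutive} $I$, that is, a cyclic interval of size $k-1$ with one further element. From now on a \emph{frieze of type $(k,n)$} is an integral tame one. It is \emph{totally positive} if $p_I>0$ for all $I$.

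\subsection{Cluster friezes}

The coordinate ring $\cA(k,n)$ of the Grassmannian is a cluster algebra in which all $p_I$ are cluster variables, the consecutive ones being frozen \cite{Sc}. Setting these to $1$ gives a coefficient-free cluster algebra $s\cA(k,n)$, which is an integral domain \cite[Section 2]{BFGST}. Its \emph{rectangle cluster} consists of the $p_I$ with
\[
I=\{1,\dots,s\}\cup\{t+1,\dots,t+k-s\},\qquad 1\le s<k,\quad s<t<n-k+s.
\]
Its quiver is the $(k-1)\times(n-k-1)$ grid with arrows
\begin{equation}\label{eq:grid}
(i,j)\to(i+1,j),\qquad (i,j)\to(i,j+1),\qquad (i+1,j+1)\to(i,j).
\end{equation}
Every cluster variable is a Laurent polynomial in every cluster, with non-negative integer coefficients \cite{FZ,LS}.

\begin{definition}
A \emph{cluster frieze} is an algebra homomorphism $f\colon s\cA(k,n)\to\CC$ sending all cluster variables to positive integers.
\end{definition}

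In finite type these are the mesh friezes of \cite{BFGST}. Cluster automorphisms act on cluster friezes by composition.

\begin{lem}\label{lem:tp}
Evaluation on the almost consecutive Pl\"ucker coordinates is a bijection from cluster friezes to totally positive friezes. A frieze which is positive on the rectangle cluster is totally positive.
\end{lem}

\begin{proof}
The values $f(p_I)$ are positive integers, define a configuration, and determine $f$. Conversely, a cluster variable is a polynomial in the coordinates of $v_1,\dots,v_n$. Its product with some monomial in Pl\"ucker coordinates has integer coefficients, by the Laurent phenomenon. That monomial is a primitive polynomial, so by Gauss's lemma the cluster variable has integer coefficients. Thus it takes an integer value on every configuration. This value is positive if one cluster is positive.
\end{proof}

\section{Integral tame friezes and total positivity}

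In this section we determine when Lemma~\ref{lem:tp} accounts for all friezes.

\begin{thm}\label{thm:pos}
Every frieze of type $(k,n)$ is totally positive, and so comes from a unique cluster frieze, if and only if $k\le3$ or $(k,n)=(4,8)$.
\end{thm}

\subsection{The type $(4,8)$}

\begin{prop}\label{prop:48}
Every frieze of type $(4,8)$ is totally positive.
\end{prop}

\begin{proof}
With indices modulo $8$, the entries of the frieze are
\[
a_i=p_{i,i+1,i+2,i+4},\qquad m_i=p_{i,i+1,i+2,i+5},\qquad c_i=p_{i,i+2,i+3,i+4}.
\]
Put $b_i=p_{i,i+1,i+3,i+4}$, $o_i=p_{i,i+1,i+4,i+5}$ and $g_i=p_{i,i+2,i+3,i+5}$. The following are instances of \eqref{eq:pl}:
\begin{align}
a_ia_{i+1}&=m_i+b_{i+1}, & c_ic_{i+1}&=b_i+m_{i+3},\label{eq:A}\\
b_ib_{i+1}&=a_ic_{i+1}+o_i, & m_{i-1}m_i&=a_ic_{i+5}+o_i,\label{eq:B}\\
c_ia_{i+1}&=1+g_i, & b_{i-1}m_i&=g_i+g_{i+5},\label{eq:C}\\
o_io_{i+1}&=b_{i+1}b_{i+5}+m_im_{i+4}.\label{eq:D}
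\end{align}
Expand each of $a_ia_{i+1}c_{i+1}c_{i+2}$ and $a_ia_{i+1}c_{i+5}c_{i+6}$ once by \eqref{eq:A}, and once by \eqref{eq:B} and \eqref{eq:D}. Cancelling $b_{i+1}$, respectively $m_i$, in the domain $s\cA(4,8)$ gives
\begin{align}
m_i+m_{i+4}+b_{i+1}&=b_ib_{i+1}b_{i+2}-b_io_{i+1}-b_{i+2}o_i+b_{i+5},\label{eq:E}\\
b_{i+1}+b_{i+5}+m_i&=m_{i-1}m_im_{i+1}-m_{i-1}o_{i+1}-m_{i+1}o_i+m_{i+4}.\label{eq:F}
\end{align}

Now evaluate on a frieze. Since $a_i,c_i,m_i\ge1$, \eqref{eq:C} gives $g_i\ge0$ and $b_i\ge0$. By \eqref{eq:D}, the $o_i$ are non-zero and all have the same sign. Suppose that all $o_i\le-1$. Summing \eqref{eq:E} over $i$ gives $\sum m_i\ge\sum b_i$, while summing \eqref{eq:F} gives $\sum b_i>\sum m_i$. This is impossible. So all $o_i>0$, and then all $b_i>0$ by \eqref{eq:B}. The rectangle cluster consists of $b_1,o_1,b_6$ and entries of the frieze, so Lemma~\ref{lem:tp} applies.
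\end{proof}

\subsection{Friezes which are not totally positive}

For a frieze of type $(4,n)$, let $e$ be the vector of the form $cv_0-v_{-1}$ in the span of $v_1,v_2,v_3$. Let $e'$ be the vector of the form $av_1-v_2$ in the span of $v_{-2},v_{-1},v_0$. Both are integral. We call the frieze \emph{extendable} if
\[
H_i(e)\ge0\quad\text{and}\quad H_i(e')\ge0\qquad\text{for }1-n\le i\le-2 .
\]

\begin{ex}\label{ex:49}
Let $(a_i)$ be $3$-periodic with $a_0=1$ and $a_1=a_2=2$. Starting from the standard basis, define
\[
v_{i+4}=a_iv_{i+3}-(a_{i-1}a_i-1)v_{i+2}+a_{i-1}v_{i+1}-v_i .
\]
Running the recurrence shows that $H_i(v_{i+3}),\dots,H_i(v_{i+12})$ are
\[
1,\ a_i,\ 1,\ 1,\ a_i,\ 1,\ 0,\ 0,\ 0,\ -1 .
\]
Hence $v_{i+9}=-v_i$, and we have a frieze of type $(4,9)$. By \eqref{eq:pl}, $p_{i+1,i+2,i+6,i+7}=1-a_i\le0$, so it is not totally positive. Here $e=2v_0-v_{-1}$ and $e'=2v_1-v_2$. We have $H_{-2}(e)=H_{-8}(e')=0$, and the other conditions for extendability hold because all entries are $1$ or $2$.
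\end{ex}

\begin{lem}\label{lem:ins1}
An extendable frieze of type $(4,n)$ yields an extendable frieze of type $(4,n+1)$ among whose Pl\"ucker coordinates are those of the original one.
\end{lem}

\begin{proof}
The basis $(v_0,e,e',v_1)$ has determinant $1$. In its coordinates $x_1,\dots,x_4$ we have
\[
H_{-2}=x_4,\qquad H_{-1}=-x_3,\qquad H_0=x_2,\qquad H_1=-x_1 .
\]
Insert $v^*=v_0+e+e'+v_1$ between $v_0$ and $v_1$, and continue antiperiodically. The four new consecutive minors are the coordinates of $v^*$, so they equal $1$.

The three consecutive triples containing $v^*$ give the linear forms $H_j+H_{j+1}$, $j=-2,-1,0$. Such a form is positive on $v_m$ for $j+3\le m\le j+n$, as required. The other triples give the $H_i$ with $1-n\le i\le-2$, and $H_i(v^*)\ge H_i(v_0)+H_i(v_1)>0$. So we have a frieze.

Renumber so that $v^*$ has index $0$. Then $e$ and $e'$ are replaced by $e+e'+v_1$ and $e'+v_1$. The above $H_i$ are non-negative on these vectors, and $H_{-2}+H_{-1}$ vanishes on them. So the new frieze is extendable.
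\end{proof}

\begin{lem}\label{lem:ins2}
A frieze of type $(k,n)$ yields a frieze of type $(k+1,n+1)$ among whose Pl\"ucker coordinates are those of the original one.
\end{lem}

\begin{proof}
Choose integers $h_1,\dots,h_n$ successively so that the vectors $\tilde v_i=(v_i,h_i)$ satisfy $|\tilde v_i\cdots\tilde v_{i+k}|=1$ for $1\le i\le n-k$. Put $\tilde v_{n+1}=(0,1)$. Then $\tilde p_{J\cup\{n+1\}}=p_J$. So all consecutive minors are $1$, and the almost consecutive ones involving $n+1$ are positive.

It remains to consider $I_i=\{i,\dots,i+k-1\}$ and one further index $m$, all in $\{1,\dots,n\}$. By \eqref{eq:pl},
\begin{align*}
\tilde p_{I_i\cup\{m\}}&=\tilde p_{I_{i+1}\cup\{m\}}+p_{\{i+1,\dots,i+k-1,\,m\}} &&\text{for } m>i+k,\\
\tilde p_{I_i\cup\{m\}}&=\tilde p_{I_{i-1}\cup\{m\}}+p_{\{m,\,i,\dots,i+k-2\}} &&\text{for } m<i-1.
\end{align*}
Positivity follows by induction on the distance from $m$ to $I_i$.
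\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pos}]
For $k\le3$ the rectangle cluster is almost consecutive, so Lemma~\ref{lem:tp} applies. The type $(4,8)$ is Proposition~\ref{prop:48}. Otherwise $k\ge4$ and $n-k\ge5$. Example~\ref{ex:49} and Lemma~\ref{lem:ins1} give a frieze of type $(4,n-k+4)$ which is not totally positive. Now apply Lemma~\ref{lem:ins2} $k-4$ times.
\end{proof}

\section{Friezes and tubular cluster categories}\label{sec:tub}

In this section $(k,n)$ is $(3,9)$ or $(4,8)$. By Theorem~\ref{thm:pos} we may identify friezes with cluster friezes.

\begin{thm}\label{thm:orbits}
There are a cluster $\underline{x}$ and an effectively computable constant $C$ such that every frieze is carried by a cluster automorphism to one with all values on $\underline x$ at most $C$. In particular, there are finitely many friezes up to cluster automorphisms.
\end{thm}

\subsection{The tubular cluster categories}

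Our two cluster algebras have types $E_8^{(1,1)}$ and $E_7^{(1,1)}$ \cite[Proposition 12.11]{FST}. Let $\XX$ be the weighted projective line with weights $(r_1,r_2,r_3)=(2,3,6)$, respectively $(2,4,4)$, and put $r=r_3$. Note that $\sum1/r_s=1$.

The line bundles on $\XX$ are the $\cO(\vec x)$, where $\vec x$ lies in the abelian group generated by $\vec x_1,\vec x_2,\vec x_3$ with $r_s\vec x_s=\vec c$ for all $s$. We have $\deg\vec x_s=r/r_s$. The Auslander--Reiten translation $\tau$ is the twist by $\vec\omega=\vec c-\vec x_1-\vec x_2-\vec x_3$, which has order $r$. The sheaf $T_0=\bigoplus_{0\le\vec x\le\vec c}\cO(\vec x)$ is tilting \cite{GL}. We write $v(E)=(\rk E,\deg E)$, and we represent slopes by primitive vectors $q\in\ZZ^2$ up to sign.

Let $\cC=D^b(\coh\XX)/\tau^{-1}[1]$ be the cluster category. Its indecomposable objects are the indecomposable sheaves \cite{BKL}. We use the following facts.

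\smallskip
\noindent(T1) There is a cluster character $E\mapsto x_E$ which maps the rigid indecomposables bijectively to the cluster variables, and the tilting sheaves to the clusters \cite[Theorem 1.1]{BG}. It is multiplicative on direct sums. If
\[
\Ext^1_\cC(E,F)=\Ext^1(E,F)\oplus D\Ext^1(F,E)
\]
is one-dimensional, then $x_Ex_F=x_M+x_{M'}$, where $M,M'$ are the middle terms of the two non-split triangles. We write $f(E)$ for $f(x_E)$.

\smallskip
\noindent(T2) The indecomposables of each slope form a family of tubes. Three of them, of ranks $r_1,r_2,r_3$, are exceptional, and these contain the finitely many rigid indecomposables of that slope. An autoequivalence $\Phi$ of $D^b(\coh\XX)$ acts on $v(E)$ by a matrix $\gamma_\Phi\in\SL_2(\ZZ)$, and every matrix occurs \cite{LM1,LM2}.

\smallskip
\noindent(T3) The Euler quadratic form on $K_0(\XX)$ is positive semidefinite and takes the value $1$ on rigid indecomposables. Its radical is spanned by $h_0=\sum_{m=0}^{r-1}[\cO(m\vec\omega)]$ and $h_\infty=[\cO(\vec c)]-[\cO]$. The classes of the quasi-simples in an exceptional tube of slope $q=(q_1,q_2)$ add up to $q_1h_0+q_2h_\infty$, with the sign of $q$ chosen so that this class is positive \cite{LM1}, \cite[Section 2]{BG}.

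\smallskip
\noindent(T4) Let $T$ be a tilting sheaf and $E$ a rigid indecomposable. Suppose there is an exact sequence $0\to T''\to T'\to E\to0$ or $0\to E\to T'\to T''\to0$ with $T',T''\in\add T$. Then $f(E)\ge f(T')/f(T'')$ for every cluster frieze $f$. Indeed, $x_{T'}/x_{T''}$ is one of the two extreme terms, given by index and coindex, in Palu's formula for $x_E$ \cite{Pa}. The coefficients in that formula are those of an $F$-polynomial \cite{Pl}, so they are non-negative \cite{LS}.

\smallskip
Autoequivalences preserve exchange triangles, so $x_E\mapsto x_{\Phi E}$ is a cluster automorphism. Let $\Gamma$ be the group of these automorphisms. The map $\Gamma\to\PSL_2(\ZZ)$ is onto. Its kernel is finite, since an element of the kernel preserves slopes and is determined by the images of the summands of $T_0$.

\subsection{The values on line bundles}

Fix a frieze $f$. For $\vec x=\sum i_s\vec x_s$ put $X(\vec x)=X(i_1,i_2,i_3)=f(\cO(\vec x))$. Let
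\[
a_{s,i}=f\bigl(\cO((i+1)\vec x_s)/\cO(i\vec x_s)\bigr)
\]
be the values on the exceptional simple sheaves. They are $r_s$-periodic in $i$. Consider the recurrences
\begin{equation}\label{eq:rec}
u_{i-1}+u_{i+1}=a_{s,i}\,u_i\qquad(s=1,2,3).
\end{equation}
Let $j\mapsto K_s(i,j)$ be the solution with $K_s(i,i)=0$ and $K_s(i,i+1)=1$. So $K_s(i,j)$ is the continuant of $a_{s,i+1},\dots,a_{s,j-1}$.

\begin{lem}\label{lem:cube}
We have $K_s(i,j)=f\bigl(\cO(j\vec x_s)/\cO((i+1)\vec x_s)\bigr)$ for $0<j-i\le r_s$. There are $\eps>1$, with $z=\eps+\eps^{-1}$ an integer, and positive solutions $u^\pm_s$ of \eqref{eq:rec}, with $u^\pm_{s,i+r_s}=\eps^{\pm1}u^\pm_{s,i}$, such that
\[
X=X^++X^-,\qquad X^\pm(i_1,i_2,i_3)=u^\pm_{1,i_1}u^\pm_{2,i_2}u^\pm_{3,i_3}.
\]
The Wronskians $W_s=u^-_{s,i}u^+_{s,i+1}-u^+_{s,i}u^-_{s,i+1}$ are positive, and $W_1W_2W_3=\eps-\eps^{-1}$.
\end{lem}

\begin{proof}
Let $L$ be a line bundle and $S=L(l\vec x_s)/L$ with $1\le l<r_s$. Then $\Ext^1_\cC(S,L)$ is one-dimensional. One triangle has middle term $L(l\vec x_s)$. The other comes from the non-zero map $L\to\tau S=L((l-1)\vec x_s)/L(-\vec x_s)$. Its middle term is the direct sum of the kernel and $\tau^{-1}$ of the cokernel. Hence
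\[
f(L)f(S)=f(L(l\vec x_s))+f(L(-\vec x_s))\,f\bigl(L(l\vec x_s)/L(\vec x_s)\bigr).
\]
For $l=1$ this says that $X$ satisfies \eqref{eq:rec} in its $s$-th argument. The first assertion then follows by induction on $l$, by comparing with the expression of $f(L(l\vec x_s))$ through $f(L)$ and $f(L(-\vec x_s))$ given by \eqref{eq:rec}.

Next, $\Ext^1_\cC(\cO(\vec x_1+\vec x_2),\cO)$ is one-dimensional. The two triangles come from the Koszul sequence and from the inclusion $\cO\to\tau\cO(\vec x_1+\vec x_2)=\cO((r_3-1)\vec x_3)$. Thus
\begin{equation}\label{eq:slice}
X(0,0,0)X(1,1,0)-X(1,0,0)X(0,1,0)=K_3(0,r_3)>0,
\end{equation}
and similarly for the other pairs of directions.

Let $V_s$ be the plane of real solutions of \eqref{eq:rec}. Let $M_s\in\SL(V_s)$ be the shift by $r_s$, which has integer trace. Then $X\in V_1\otimes V_2\otimes V_3$ and $M_1X=M_2X=M_3X$. By \eqref{eq:slice} the slices of $X$ through the origin are non-degenerate. So the $M_s$ have a common trace $z$.

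For each $\vec x$, the positive sequence $y_m=X(\vec x+m\vec c)$, $m\in\ZZ$, satisfies $y_{m-1}+y_{m+1}=zy_m$. This forces $z\ge2$. If $z=2$, all these sequences are constant, so $M_1$ is the identity. That contradicts $K_1(0,r_1)>0$. Hence $z=\eps+\eps^{-1}$ with $\eps>1$.

It follows that $X=X^++X^-$, where $X^\pm$ is a tensor product of eigenvectors for $\eps^{\pm1}$. Both terms are non-zero by \eqref{eq:slice}. Letting $m\to\pm\infty$ in $y_m=\eps^mX^+(\vec x)+\eps^{-m}X^-(\vec x)$ gives $X^\pm\ge0$. A non-zero non-negative solution of \eqref{eq:rec} has no zeros, so the factors can be chosen positive.

The Wronskian $W_s$ does not depend on $i$. It is positive because $u^+_s/u^-_s$ grows by the factor $\eps^2$ over a period. We have
\begin{equation}\label{eq:wr}
W_sK_s(i,j)=u^-_{s,i}u^+_{s,j}-u^+_{s,i}u^-_{s,j}.
\end{equation}
So \eqref{eq:slice} reads $W_1W_2\,u^+_{3,0}u^-_{3,0}=u^+_{3,0}u^-_{3,0}(\eps-\eps^{-1})/W_3$.
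\end{proof}

The next lemma is the point where integrality of the $a_{s,i}$ is used.

\begin{lem}\label{lem:prod}
Let $(a_i)$ be a $p$-periodic sequence of positive integers. Let $u$ be a positive solution of $u_{i-1}+u_{i+1}=a_iu_i$ with $u_{i+p}=\eps u_i$ and $\eps>1$. Then
\[
\eps\le a_1\cdots a_p\le4^p\eps,\qquad 4^{-p}a_i\le u_{i+1}/u_i\le a_i .
\]
\end{lem}

\begin{proof}
The ratios $w_i=u_{i+1}/u_i$ satisfy $w_i=a_i-1/w_{i-1}<a_i$, and their product over a period is $\eps$. So it suffices to prove $a_1\cdots a_p\le4^p\eps$.

Suppose that all $a_i\ge2$. Some $w_i$ exceeds $1$, so all do, and $w_i>a_i-1\ge a_i/2$. This gives the bound.

Suppose that $a_i=1$. Then $p\ge2$, since for $p=1$ we have $a_i=\eps+\eps^{-1}$. Delete the terms $u_{i+mp}$, $m\in\ZZ$. The remaining sequence satisfies a recurrence of period $p-1$, in which $a_{i\pm1}$ have been lowered by $1$ (by $2$ if $p=2$). The new coefficients are positive because $u$ is. So their product is at least a quarter of the old one, and we conclude by induction.
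\end{proof}

\begin{lem}\label{lem:eta}
Let $\mathbf i,\mathbf j\in\ZZ^3$ with $i_s<j_s\le i_s+r_s$ for all $s$. Then
\[
\prod_sK_s(i_s,j_s)=(1-\eta)\,\eps^{-1}X^-(\mathbf i)X^+(\mathbf j),\qquad\text{where}\quad 0<\eta\le16^r\sum_s\frac1{a_{s,i_s}} .
\]
\end{lem}

\begin{proof}
Put $\rho_s=u^+_{s,i_s}u^-_{s,j_s}/(u^-_{s,i_s}u^+_{s,j_s})$. Since $u^+_s/u^-_s$ is increasing, $\eps^{-2}\le\rho_s<1$. Lemma~\ref{lem:prod}, applied to $u_s^+$ and to the reversal of $u_s^-$, gives $\rho_s\le16^r/a_{s,i_s}$. By \eqref{eq:wr} and Lemma~\ref{lem:cube}, the identity holds with $1-\eta=\prod_s(1-\rho_s)/(1-\eps^{-2})$. Hence $0<\eta\le\sum_s\rho_s$.
\end{proof}

\subsection{Reduction}

For a slope $q$, let $z_q(f)$ and $\eps_q(f)$ be the numbers $z$ and $\eps$ of the frieze $f\circ\Phi$, where $\gamma_\Phi(0,1)=\pm q$. They do not depend on $\Phi$. Indeed, $z_q(f)$ is the trace of the product of the matrices $\left(\begin{smallmatrix}f(E)&-1\\1&0\end{smallmatrix}\right)$, with $E$ running in order over the quasi-simples of any exceptional tube of slope $q$. For the same $E$, Lemma~\ref{lem:prod} gives
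\begin{equation}\label{eq:tube}
\eps_q\le\prod_Ef(E)\le4^r\eps_q .
\end{equation}

\begin{prop}\label{prop:descent}
There is an effectively computable constant $Z$ such that every frieze with $z>Z$ has $z_{(1,\mu)}<z$ for some $\mu\in\ZZ$.
\end{prop}

We prove this in Appendix~\ref{app}.

\begin{proof}[Proof of Theorem~\ref{thm:orbits}]
Choose $f$ in its $\Gamma$-orbit so that the integer $z$ is minimal. By Proposition~\ref{prop:descent}, $z\le Z$. So all $a_{s,i}\le4^rZ$ by \eqref{eq:tube}. By \eqref{eq:wr},
\[
X^+(0)X^-(0)=(\eps-\eps^{-1})^{-2}\prod_sK_s(0,r_s),
\]
which is therefore bounded too. Twisting by $\vec c$ fixes the $a_{s,i}$ and multiplies $X^+(0)/X^-(0)$ by $\eps^2$. So we may assume that this ratio lies in $[\eps^{-1},\eps]$, and then $X(0)$ is bounded. Finally, $X((i+1)\vec x_s)\le a_{s,i}X(i\vec x_s)$. Thus $f$ is bounded on the cluster $\underline x$ of $T_0$. A frieze is determined by its values on one cluster.
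\end{proof}

\section{Counting friezes}

In this section we determine the growth of $N_{k,n}(B)$. Friezes which differ by a horizontal translation are counted separately.

\begin{thm}\label{thm:count}
\begin{enumerate}
\item If $(k-2)(n-k-2)=4$, then $N_{k,n}(B)\sim c\,(\log B)^2$ for some $c>0$.
\item If $(k-2)(n-k-2)>4$, then for each integer $t\ge2$ there is a cluster frieze $f_t$ which takes a value at least $t^2-t+1$ on every cluster. The $f_t$ are distinct, and their entries are bounded by a polynomial in $t$. Hence $N_{k,n}(B)\ge B^\delta$ for some $\delta>0$ and all large $B$.
\end{enumerate}
\end{thm}

\subsection{The tubular types}

We keep the notation of Section~\ref{sec:tub}.

\begin{prop}\label{prop:norm}
For each frieze $f$ there is a norm $\nu$ on $\RR^2$ with the following property. For every $\xi>0$ there is a constant $C_\xi$ such that, for all rigid indecomposables $E$,
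\[
\bigl|\,r\log f(E)-\nu(v(E))\bigr|\le\xi\,\nu(v(E))+C_\xi .
\]
\end{prop}

\begin{proof}
\emph{Step 1: linear lower bounds.}
The group $K_0(\XX)$ is generated by $[\cO]$ and the classes of the exceptional simple sheaves. The only relations say that the three exceptional tubes have the same sum of simples. So by Lemma~\ref{lem:cube} there are linear forms $\lambda^\pm$ on $K_0(\XX)$ with $\lambda^\pm[\cO(\vec x)]=\log X^\pm(\vec x)$. We claim that
\begin{equation}\label{eq:lam}
\log f(E)\ge\lambda^\pm[E]\qquad\text{for every rigid indecomposable vector bundle }E.
\end{equation}

Let $\lambda_m$ be the linear form which equals $\log f$ on the summands of $T=T_0(m\vec c)$. For $m\ll0$ we have $\Ext^1(T,E)=0$, so $E$ has a two-term resolution in $\add T$. Dually, for $m\gg0$ it has a two-term coresolution. By (T4), $\log f(E)\ge\lambda_m[E]$ in both cases. As $m\to\pm\infty$, the form $\lambda_m-\lambda^\pm$ is $O(\eps^{-2|m|})$ on the summands of $T$. The coordinates of $[E]$ in this basis are $O(|m|)$. So $\lambda_m[E]\to\lambda^\pm[E]$, which proves \eqref{eq:lam}.

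We have $\lambda^\pm(h_\infty)=\pm\log\eps$. Lemma~\ref{lem:eta} with $j_s=i_s+1$ gives $X^-(\vec x)X^+(\vec x-\vec\omega)>1$, so $\lambda^+(h_0)+\lambda^-(h_0)>0$. Put
\[
\ell(q_1,q_2)=\tfrac12q_1\bigl(\lambda^+(h_0)-\lambda^-(h_0)\bigr)+q_2\log\eps .
\]
Then $\max_\pm\lambda^\pm(q_1h_0+q_2h_\infty)\ge|\ell(q_1,q_2)|$ for $q_1\ge0$. Summing \eqref{eq:lam} over the quasi-simples of an exceptional tube, and using (T3) and \eqref{eq:tube}, we get
\begin{equation}\label{eq:l1}
|\ell(q)|\le\log\eps_q+r\log4\qquad\text{for all primitive }q.
\end{equation}
For $q=\pm(0,1)$ this holds by definition.

The Euler form is positive definite on the kernel of $v$. So by (T3), $[E]$ is at bounded distance from $(\rk E\cdot h_0+\deg E\cdot h_\infty)/r$. Hence
\begin{equation}\label{eq:l2}
r\log f(E)\ge|\ell(v(E))|-C_f
\end{equation}
for all rigid indecomposables $E$. The finitely many torsion sheaves are absorbed in $C_f$.

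\emph{Step 2: the norm.}
Apply Step 1 to $f\circ\Phi$, where $\gamma_\Phi(0,1)=\pm q'$, and transport back by $\gamma_\Phi$. For each slope $q'$ we obtain a linear form $\ell_{q'}$ with $|\ell_{q'}(q')|=\log\eps_{q'}$. It satisfies \eqref{eq:l1}, and it satisfies \eqref{eq:l2} with a constant depending on $q'$.

So $\nu=\sup_{q'}|\ell_{q'}|$ is a finite seminorm with $\nu(q)\ge\log\eps_q$ for primitive $q$. Since $z_q\ge3$, it is bounded away from $0$ on $\ZZ^2\setminus\{0\}$. By Dirichlet's approximation theorem it cannot vanish on a line. Hence it is a norm.

\emph{Step 3: the estimates.}
By compactness of the unit circle, the maximum of finitely many $|\ell_{q'}|$ is at least $(1-\xi)\nu$. Now \eqref{eq:l2} gives the lower bound.

The quasi-simples of an exceptional tube of rank $p$ and slope $q$ all have $v(E)=\pm rq/p$. By \eqref{eq:tube}, the sum of their values $r\log f(E)$ is at most $p\,\nu(v(E))+O(1)$. Subtracting the lower bounds for $p-1$ of them gives the upper bound for the last one, with $p\xi$ in place of $\xi$.

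For general $E$, the value $f(E)$ is a continuant by Lemma~\ref{lem:cube}. So it is at most the product of the values of the quasi-simple factors of $E$, and the upper bound follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}(1)]
The proof of Theorem~\ref{thm:orbits} gives finitely many $\Gamma$-orbits. So it suffices to count the orbit of one frieze $f$.

Let $E_1,E_2,\dots$ be the finitely many objects corresponding to the non-trivial entries of the frieze. They do not all have the same slope. Otherwise, moving that slope to $(0,1)$, the twist by $\vec c$ would fix all entries and hence all friezes, contrary to Lemma~\ref{lem:cube}. Therefore
\[
\|\gamma\|=\frac1r\max_j\nu\bigl(\gamma\,v(E_j)\bigr)
\]
is a norm on real $2\times2$ matrices. By Proposition~\ref{prop:norm}, the logarithm of the largest entry of $f\circ\Phi$ is $(1+o(1))\|\gamma_\Phi\|$ as $\Phi$ leaves the finite subsets of $\Gamma$. In particular, $f$ has finite stabiliser.

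For every norm on $2\times2$ matrices, the number of $\gamma\in\SL_2(\ZZ)$ with $\|\gamma\|\le R$ is asymptotic to a positive multiple of $R^2$ \cite{GW,Ma}. Since $\Gamma\to\PSL_2(\ZZ)$ is onto with finite kernel, the result follows.
\end{proof}

\subsection{The wild types}

\begin{lem}\label{lem:quiver}
If $(k-2)(n-k-2)>4$, some seed of $s\cA(k,n)$ has vertices $a,b,y$ with three arrows $a\to y$, three arrows $b\to y$, and no arrow between $a$ and $b$.
\end{lem}

\begin{proof}
We may mutate and pass to full subquivers. We first find a chordless cycle with at least two arrows in each direction, and a vertex $y$ joined to the cycle by a single arrow.

If $k\ge4$, the grid \eqref{eq:grid} contains a $3\times4$ grid. Take the cycle
\[
(1,1)\to(1,2)\leftarrow(2,3)\to(3,3)\leftarrow(3,2)\to(2,1)\leftarrow(1,1)
\]
and $y=(2,4)$.

If $k=3$, it contains a $2\times6$ grid. Label $(2,j)$ by $2j-1$ and $(1,j)$ by $2j$, so that the arrows are $i\to i+2$ and $i+1\to i$. Mutate at $4$ and then at $6$. Take the cycle
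\[
2\to1\to3\to4\leftarrow7\to9\to8\leftarrow2
\]
and $y=11$.

Let $e$ be the neighbour of $y$. Mutate repeatedly at sinks of the cycle other than $e$. This stops, because between two mutations at a vertex both its neighbours must be mutated. The cycle then consists of two paths, of length at least $2$, from a source $d$ to $e$. Mutating at an inner vertex of a path and deleting that vertex shortens the path. Mutating also at $y$ if necessary, we reach
\[
d\to a\to e,\qquad d\to b\to e,\qquad e\to y .
\]
Now mutate at $a,b,e,d$ in this order and delete $d$. What remains is $e\to a$, $e\to b$ and three arrows $e\to y$. Mutating at $a,b,e$ gives the claim.
\end{proof}

Put $\alpha=t^2-t+1$ and $\beta=t^2+1$. These are coprime, and $\alpha\le\beta\le\alpha^2$ for $t\ge2$. Since $\beta\equiv t\pmod\alpha$ and $\alpha\equiv-t\pmod\beta$, we have
\begin{equation}\label{eq:div}
\alpha\mid1+\beta^3,\qquad \beta\mid1+\alpha^2,\quad\text{and so}\quad\beta\mid1+\alpha^6 .
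\end{equation}
Such pairs lie on the surface $xyz=x^3+y^2+1$, whose positive integral points are studied in \cite{dSGZ}. What we need is to place them inside the Grassmannian.

\begin{proof}[Proof of Theorem~\ref{thm:count}(2)]
In the seed of Lemma~\ref{lem:quiver}, set $x_a=x_b=U$, $x_y=V$, and all other variables equal to $1$. A cluster variable becomes a Laurent polynomial $F(U,V)$ with non-negative integer coefficients. The exchange binomials at $a$ and $b$ become $1+V^3$, and the one at $y$ becomes $1+U^6$. Apply the Laurent phenomenon to the seeds obtained by mutating at $a$, at $b$, at both, and at $y$. It shows that for $i>0$:
\begin{equation}\label{eq:coef}
\begin{aligned}
&\text{the coefficient of $U^{-i}$ in $F$ is divisible by $(1+V^3)^i$,}\\
&\text{the coefficient of $V^{-i}$ in $F$ is divisible by $(1+U^6)^i$.}
\end{aligned}
\end{equation}
By \eqref{eq:div}, $F(\alpha,\beta)$ lies in $\ZZ[1/\beta]\cap\ZZ[1/\alpha]=\ZZ$, and it is positive. So $(U,V)=(\alpha,\beta)$ defines a cluster frieze $f_t$. The $f_t$ are distinct. Their entries are given by finitely many fixed $F$, so they grow polynomially in $t$.

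We claim that $F(\alpha,\beta)\ge\alpha$ if $F$ is not constant. Let $i,j\ge0$ be minimal such that $U^iV^jF$ is a polynomial. The case $i=j=0$ is clear. By \eqref{eq:coef}, if $i>0$ then $F$ has a monomial $U^{-i}V^{j'}$ with $j'\ge3i-j$. Its value is at least $\alpha^{2i-2j}$. If $j>0$, it has a monomial $U^{i'}V^{-j}$ with $i'\ge6j-i$. Its value is at least $\alpha^{4j-i}$. The first monomial proves the claim if $i>j$, and the second if $i\le j$.

Finally, every cluster contains a variable with non-constant $F$, since $x_a$ is a Laurent polynomial in that cluster.
\end{proof}

\begin{cor}\label{cor:bounded}
There is a constant $C$ such that every cluster frieze of type $(k,n)$ has a cluster with all values at most $C$ if and only if $(k-2)(n-k-2)\le4$. In all other types the cluster friezes form infinitely many orbits under cluster automorphisms, even after discarding those which send a cluster to $1$.
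\end{cor}

\begin{proof}
In finite type there are finitely many friezes \cite{GM}. The tubular types are covered by Theorem~\ref{thm:orbits}. The minimum over all clusters of the largest value is invariant under cluster automorphisms. It is at least $t^2-t+1$ for $f_t$.
\end{proof}

\appendix

\section{Proof of Proposition~\ref{prop:descent}}\label{app}

We use the notation of Section~\ref{sec:tub}. The tool is a positive expansion of continuants.

\begin{lem}\label{lem:exp}
Let $g_m^\pm>0$ and $0<\eta_m<1$. Put $Y_m=g_m^++g_m^-$ and $d_m=(1-\eta_m)g_m^-g_{m+1}^+$. Let $D(i,j)$ be the determinant of the tridiagonal matrix with diagonal $Y_i,\dots,Y_j$, superdiagonal $d_i,\dots,d_{j-1}$ and subdiagonal $1,\dots,1$. Then
\begin{equation}\label{eq:exp}
D(i,j)=\sum_{\sigma_i,\dots,\sigma_j\in\{+,-\}}\ \prod_mg_m^{\sigma_m}\prod_{m:\,(\sigma_m,\sigma_{m+1})=(-,+)}\eta_m .
\end{equation}
If the data are $r$-periodic and all $d_m=1$, then the trace of $\prod_{m=1}^r\left(\begin{smallmatrix}Y_m&-1\\1&0\end{smallmatrix}\right)$ is the same sum with indices in $\ZZ/r$.
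\end{lem}

\begin{proof}
The determinant, respectively the trace, is a sum over the matchings of a path, respectively a cycle. A matched edge $\{m,m+1\}$ has weight $-d_m$, and an unmatched vertex $m$ has weight $Y_m$. Substitute for $Y_m$ and $d_m$, and collect the terms with given signs $\sigma$. The edges of type $(-,+)$ are pairwise disjoint. Each may be matched or not, so each contributes the factor $1-(1-\eta_m)$.
\end{proof}

We first show that large and small values $a_{s,i}$ cannot coexist when they are far enough apart.

\begin{lem}\label{lem:gap}
For each $t\ge1$ there is an effectively computable $T(t)>t$ with the following property. Suppose that no $a_{s,i}$ lies in $(t,T(t)]$, and that for each $s$ some $a_{s,i}$ exceeds $T(t)$. Then all $a_{s,i}$ exceed $T(t)$.
\end{lem}

\begin{proof}
Write $T=T(t)$, to be chosen at the end. Let $\dots<i_s(m)<i_s(m+1)<\dots$ enumerate the indices $i$ with $a_{s,i}>T$. Let $r_s'\ge1$ be their number in one period. Suppose that $r'_s<r_s$ for some $s$, so that $\sum1/r_s'>1$. Put
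\[
\vec y_m=\sum_si_s(m)\vec x_s-m\vec c,\qquad g_m^\pm=X^\pm(\vec y_m),\qquad d_m=\prod_sK_s\bigl(i_s(m),i_s(m+1)\bigr).
\]
By Lemma~\ref{lem:eta} we are in the setting of Lemma~\ref{lem:exp}, with $\eta_m\le3\cdot16^r/T$. The $Y_m=X(\vec y_m)$ and the $d_m$ are positive integers. Also $d_m\le t^{3r}$, since the continuants in $d_m$ involve only values at most $t$. By \eqref{eq:exp}, every $D(i,j)$ is a positive integer, and
\[
R(i,j)=\frac{D(i,j)}{Y_i\cdots Y_j}\in(0,1].
\]

\emph{A lower bound.} With $D(i+1,i)=1$, the Desnanot--Jacobi identity reads
\[
D(i,j-1)D(i+1,j)=D(i,j)D(i+1,j-1)+d_i\cdots d_{j-1}.
\]
The first term on the right is at least $1$. Hence
\[
R(i,j)\ge\frac{R(i,j-1)R(i+1,j)}{1+t^{3r(j-i)}} .
\]
As $R(i,i)=1$, induction gives an effectively computable $\kappa(t)>0$ with $R(i,j)\ge\kappa(t)$ whenever $j-i\le2r^3$.

\emph{An upper bound.} Let $M=r_1'r_2'r_3'\le r^3$ and $J=M(\sum1/r_s'-1)$, a positive integer. Then $\vec y_{m+M}=\vec y_m+J\vec c$. So increasing $m$ by $M$ multiplies $g_m^+/g_m^-$ by $\eps^{2J}$. Choose $i$ with $\eps^{-3J}<g_i^+/g_i^-\le\eps^{-J}$ and put $j=i+2M$. Then
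\[
g_i^+\le Y_i/\eps,\qquad g_j^-\le Y_j/\eps .
\]
In \eqref{eq:exp}, the terms with $\sigma_i=+$ or $\sigma_j=-$ therefore contribute at most $2/\eps$ to $R(i,j)$. Every other term contains some factor $\eta_m$. Since $\eps\ge4^{-r}T$ by Lemma~\ref{lem:prod},
\[
R(i,j)\le\frac2\eps+\frac{3\cdot16^r}T\le\frac{5\cdot16^r}T .
\]
The two bounds are incompatible once $T>5\cdot16^r/\kappa(t)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:descent}]
Put $t_0=6\cdot64^r$, $t_{j+1}=T(t_j)$ and $Z=t_{12}^{\,r}+1$. Let $z>Z$, so that $\eps>t_{12}^{\,r}$. By Lemma~\ref{lem:prod}, for each $s$ some $a_{s,i}$ exceeds $t_{12}$. The $a_{s,i}$ take at most $r_1+r_2+r_3\le11$ values. So one of the twelve intervals $(t_j,t_{j+1}]$, $0\le j\le11$, contains none of them. By Lemma~\ref{lem:gap}, all $a_{s,i}$ exceed $t_0$.

For $\mu\in\ZZ$ put $g_m^\pm=X^\pm(\mu\vec x_3-m\vec\omega)$. These numbers are $r$-periodic in $m$. The line bundles $\cO(\mu\vec x_3-m\vec\omega)$ are the quasi-simples of a tube of rank $r$ and slope $(1,\mu)$, and their values are the $Y_m$. By Lemma~\ref{lem:eta}, the periodic case of Lemma~\ref{lem:exp} applies, with $d_m=1$ and $\eta_m\le4^{-r}/2$.

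Put $P^\pm=\prod_{m=1}^rg_m^\pm$. A non-constant cyclic sequence of signs contains a pair $(-,+)$. So \eqref{eq:tube} gives
\[
z_{(1,\mu)}\le P^++P^-+\tfrac12\,4^{-r}\,Y_1\cdots Y_r\le P^++P^-+\tfrac12\,z_{(1,\mu)} .
\]
Moreover, $P^+P^-=\prod_m(1-\eta_m)^{-1}\le4$.

Increasing $\mu$ by $1$ multiplies $P^\pm$ by $\eps^{\pm1}$, because $m$ runs over a full period of $u_3^\pm$. So we can choose $\mu$ with $\eps^{-1}\le P^+/P^-\le\eps$. Then $P^\pm\le2\sqrt\eps$, and $z_{(1,\mu)}\le8\sqrt\eps<z$.
\end{proof}

\end{document}
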